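\documentclass[reqno,oneside,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sep}{Sep}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sm}{\mathrm{sm}}

\begin{document}

\begin{center}
\textbf{On Kleiman's transversality theorem in positive characteristic,\\
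Schubert varieties, and nilpotent orbits}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{15pt}

{\small
\noindent {\scshape Abstract.}
In positive characteristic, general translates of two subvarieties of a Grassmannian need not meet transversally. Vakil asked whether the only obstruction is the one found by Kleiman, namely a failure of transversality with some Schubert variety. We prove that it is, on every flag variety $G/P$ and in every characteristic. This holds for generic transversality of arbitrary subvarieties, and also for transversality at all points of smooth closed subvarieties. We deduce a sufficient condition for the former in terms of Schubert coefficients, and a criterion for the latter in terms of nilpotent orbits. We also answer a question of Sottile on a Bertini theorem for Schubert divisors.
}

\vspace{10pt}

\tableofcontents

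\section{Introduction}

\subsection{Kleiman's theorem}

Let a connected algebraic group act transitively on a variety $X$ over an algebraically closed field. Kleiman proved in \cite{Kl} that general translates of two subvarieties of $X$ meet in the expected dimension, and that in characteristic zero their smooth loci meet transversally. For the second statement one observes that the total space of the family of intersections is smooth, and applies generic smoothness.

In characteristic $p>0$ the total space is still smooth, but the conclusion is false. Kleiman himself found a subvariety of a Grassmannian that is transverse to no translate of a certain Schubert variety of codimension two. Schubert varieties behave better among themselves. Sottile \cite{So} proved transversality for general Schubert divisors on Grassmannians. Vakil \cite{Va} and Belkale \cite{Be} treated arbitrary Schubert varieties on Grassmannians, and Schubert cells in the variety of complete flags are treated in \cite{TF}. For arbitrary subvarieties there is a homological substitute, valid in all characteristics, due to Miller and Speyer \cite{MS}. It does not control multiplicities.

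This leaves the problem of deciding for which subvarieties the transversality theorem survives. After his generic smoothness theorem, Vakil asked whether, on a Grassmannian, Kleiman's obstruction is the only one \cite[\S 2.6]{Va}. In other words, \textit{if two subvarieties are each transverse to general translates of all Schubert varieties, are their general translates transverse to each other?} To our knowledge this has remained open. We answer it affirmatively for every flag variety $X=G/P$.

\subsection{Transversality: generic vs.\ everywhere}

The question can be read in two ways. One may ask for transversality on a dense open subset of every component of the intersection. This \textit{generic transversality} is what enumerative geometry needs, and it is the notion studied in \cite{So,Va}. One may also ask for transversality at every point, so that smooth subvarieties have smooth intersection. Both the hypothesis and the conclusion change from one reading to the other, so there are two statements to prove. Our proofs of them are independent.

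\subsection{Generic transversality via extremal weights}

For the first reading we prove the following (see Theorem~\ref{Thm: generic} and Corollary~\ref{Cor: generic}). Only zero-dimensional intersections have to be tested.

\medskip

\noindent {\bf Theorem~A.} Let $Y_1,Y_2\subset G/P$ be closed subvarieties. Assume that each $Y_i$ meets a general translate of every Schubert variety of dimension $\codim Y_i$ transversally. Then general translates of $Y_1$ and $Y_2$ meet generically transversally. On a Grassmannian the same holds for any number of subvarieties.

\medskip

The hypothesis can often be checked in the Chow ring. It holds for $Y$ whenever the non-zero coefficients of $[Y]$ in the Schubert basis are prime to $p$, and in particular when $p>\deg Y$ (see Corollary~\ref{Cor: numerical}). Nothing is assumed about the product $[Y_1]\cdot[Y_2]$, which may be divisible by $p$.

As the total space of the family of intersections is irreducible, generic smoothness can be replaced by a first order computation at one point. For Schubert varieties this is the tangent space method of Belkale \cite{Be}, Purbhoo \cite{Pu} and Belkale--Kumar \cite{BK}. To apply it to an arbitrary subvariety $Y$, we collect all conormal spaces of $Y$ into one $P$-submodule of the exterior algebra of a cotangent space. We then show that the hypothesis forces this module to contain the module of every Schubert variety occurring in $[Y]$. The reason is a multiplicity one property of certain weights, which goes back to Kostant \cite{Ko}.

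\subsection{Smooth intersections}

For the second reading we use the moment map $\mu\colon T^*X\to\fg^*$ and the conormal bundle $C_Y\subset T^*X$ of a smooth subvariety $Y$ (see Theorem~\ref{Thm: everywhere}, Corollary~\ref{Cor: everywhere} and Theorem~\ref{Thm: orbits}).

\medskip

\noindent {\bf Theorem~B.} Let $Y_1,Y_2\subset G/P$ be smooth closed subvarieties. Assume that each $Y_i$ is everywhere transverse to a general translate of every Schubert cell. Then general translates of $Y_1$ and $Y_2$ are everywhere transverse.

For $G=\GL_n$, a smooth closed subvariety $Y$ satisfies this assumption if and only if
\begin{align*}
\dim\big(\mu(C_Y)\cap O\big)\leq\tfrac12\dim O \qquad \text{for every nilpotent orbit } O.
\end{align*}

\medskip

We prove this for arbitrary closed conic subsets of $T^*X$. Thus it also covers proper morphisms from smooth varieties. It covers singular subvarieties as well, provided that the assumption is imposed on all limits of tangent spaces. We do not know whether it suffices to impose it on the smooth locus.

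\subsection{Schubert divisors}

Sottile asked in the introduction of \cite{So} whether there is a Bertini theorem for intersections with a general Schubert divisor on a Grassmannian. Here the two readings have different answers (see Section~\ref{Sec: divisors}).

\medskip

\noindent {\bf Theorem~C.} Every closed subvariety of a Grassmannian meets a general Schubert divisor generically transversally. On the other hand, in every characteristic $p>0$ there is a smooth closed surface in $\Gr(2,6)$ to which a general Schubert divisor is tangent at one of its smooth points.

\section{Conventions and notation for intersections}
\label{Sec: conventions}

We work over an algebraically closed field $k$ of characteristic $p\geq 0$. Varieties and subvarieties are reduced and irreducible, and $Y^{\sm}$ is the smooth locus of $Y$. A property holds for \textit{general} points of a variety if it holds on a dense open subset. We write $\bP(E)$ for the space of lines in a vector space or vector bundle $E$.

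\subsection{Transversality}

Let $Y_1,\dots,Y_m$ be locally closed subvarieties of a smooth variety~$X$.

\begin{defi}
The $Y_i$ are \textit{transverse} at a point $x\in\bigcap Y_i$ if each of them is smooth at $x$ and their conormal spaces are linearly independent in $T_x^*X$. They \textit{meet transversally} if this holds at every point of $\bigcap Y_i$. They \textit{meet generically transversally} if it holds on a dense subset of $\bigcap Y_i$. An empty intersection has both properties.
\end{defi}

The points of transversality form an open subset of $\bigcap Y_i$. Along it the scheme-theoretic intersection is smooth of codimension $\sum\codim Y_i$.

\subsection{Dimension of general intersections}

The following part of Kleiman's theorem holds in all characteristics.

\begin{thm}[\cite{Kl}, Theorem 2(i)]\label{Thm: Kleiman}
Let a connected algebraic group $H$ act transitively on a variety $V$, and let $Y\to V$ and $Y'\to V$ be morphisms of varieties. For general $h\in H$ the fiber product $hY\times_VY'$ is empty or of pure dimension $\dim Y+\dim Y'-\dim V$.
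\end{thm}

\begin{cor}\label{Cor: Kleiman}
Let a connected linear algebraic group $G$ act transitively on a projective variety $X$. Let $Y_1,\dots,Y_m\subset X$ be closed subvarieties with dense open subsets $U_i\subset Y_i$, and put $e=\dim X-\sum\codim Y_i$. Then for general $(g_1,\dots,g_m)\in G^m$ the following statements hold.

\smallskip

(i) The intersection $\bigcap g_iY_i$ is empty or of pure dimension $e$, and $\bigcap g_iU_i$ is dense in it.

\smallskip

(ii) It is non-empty if and only if $[Y_1]\cdots[Y_m]\neq 0$ in the Chow ring of $X$.
\end{cor}

\begin{proof}
(i) Let $G^m$ act on $X^m$. Apply Theorem~\ref{Thm: Kleiman} to the small diagonal and $\prod Y_i$, and then to the small diagonal and the components of $\prod Y_i\setminus\prod U_i$.

(ii) Translations act trivially on the Chow ring. By (i) the product is represented by a sum of the components of the intersection with positive multiplicities \cite[\S 8.2]{Fu}. A non-zero effective cycle on a projective variety has non-zero class.
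\end{proof}

\section{Geometry of $G/P$}
\label{Sec: geometry}

Let $G$ be a connected reductive group. Fix a maximal torus, a Borel subgroup and a reduced parabolic subgroup $T\subset B\subset P$. Let $B^-$ be the Borel subgroup opposite to $B$, let $W$ be the Weyl group with longest element $w_0$, and let $W_P$ be the Weyl group of the Levi subgroup of $P$. Lie algebras are denoted by Gothic letters, and the roots of $B$ are called positive. We fix a cocharacter $\lambda$ of $T$ with $\langle\alpha,\lambda\rangle>0$ for every positive root $\alpha$.

From now on $X=G/P$, with base point $o$. For every $x\in X$ the orbit map $G\to X$ is smooth, so that $\fg\to T_xX$ is surjective. We put
\begin{align*}
\fm=T_o^*X.
\end{align*}
This is a representation of $P$. Its weights have multiplicity one and form the set $\Phi$ of roots of the unipotent radical of $P$.

\subsection{Schubert cells}

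By a \textit{Schubert cell} we mean an orbit in $X$ of a Borel subgroup of $G$, and by a \textit{Schubert variety} its closure. Each Borel subgroup $B'$ has finitely many orbits. By the Bruhat decomposition, the orbit map identifies $B'x$ with a subgroup of $B'$. Consequently
\begin{align}\label{Eq: tangent to cell}
T_x(B'x)=\operatorname{Im}(\fb'\to T_xX).
\end{align}

It is convenient to move the Schubert varieties so that they pass through $o$. For $w\in W$ put
\begin{align*}
X_w^\circ=(w^{-1}Bw)\cdot o,\qquad X_w=\overline{X_w^\circ},\qquad \sigma_w=[X_w].
\end{align*}
The class $\sigma_w$ depends only on $wW_P$. These classes form a basis of the Chow ring, and the dual basis for the intersection pairing consists of the classes $\sigma_{w_0w}$ (see \cite{De}). Thus for a closed subvariety $Y\subset X$ we have
\begin{align}\label{Eq: expansion}
[Y]=\sum_{w}a_w(Y)\,\sigma_w,\qquad a_w(Y)=\deg\big([Y]\cdot\sigma_{w_0w}\big),
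\end{align}
where $w$ runs over the cosets in $W/W_P$ with $\codim X_w=\codim Y$.

For $m\geq 2$ we consider two properties of $X$.
\begin{itemize}
\item[$(\mathrm{S}_m)$] General translates of any $m$ Schubert varieties meet generically transversally.
\item[$(\mathrm{T}_m)$] General translates of any $m$ Schubert cells meet transversally.
\end{itemize}
By Corollary~\ref{Cor: Kleiman}(i) the second implies the first. The case $m=2$ is classical (cf.\ \cite{Ri}).

\begin{lemma}\label{Lemma: two cells}
Every $G/P$ satisfies $(\mathrm{T}_2)$ and $(\mathrm{S}_2)$.
\end{lemma}

\begin{proof}
Two general Borel subgroups $B'$ and $B''$ are opposite, so that $\fb'+\fb''=\fg$. By \eqref{Eq: tangent to cell} we get $T_x(B'x)+T_x(B''x)=T_xX$ for all $x\in X$.
\end{proof}

We use the next result only for the last sentence of Theorem~A.

\begin{thm}[\cite{Va}, \S 2.6; see also \cite{Be}]\label{Thm: Vakil}
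A Grassmannian over an algebraically closed field of any characteristic satisfies $(\mathrm{S}_m)$ for all $m$.
\end{thm}

\subsection{Conormal weights}

Choose non-zero weight vectors $e_\alpha\in\fm$ for $\alpha\in\Phi$, and order $\Phi$. The monomials $e_\Psi=\bigwedge_{\alpha\in\Psi}e_\alpha$, for $\Psi\subset\Phi$, form a basis of weight vectors of the exterior algebra $\Lambda^\bullet\fm$. By \eqref{Eq: tangent to cell}, the conormal space of $X_w^\circ$ at $o$ is spanned by the $e_\alpha$ with $\alpha$ in
\begin{align*}
\Phi_w=\{\alpha\in\Phi\ |\ w\alpha>0\}.
\end{align*}
We put $h_w=e_{\Phi_w}$. Note that
\begin{align}\label{Eq: complement}
\Phi_{w_0w}=\Phi\setminus\Phi_w.
\end{align}

\begin{lemma}[cf.\ \cite{Ko}]\label{Lemma: multiplicity one}
The $T$-weight space of $\Lambda^\bullet\fm$ containing $h_w$ is one-dimensional.
\end{lemma}

\begin{proof}
The number $\langle w\alpha,\lambda\rangle$ is positive for $\alpha\in\Phi_w$ and negative for $\alpha\in\Phi\setminus\Phi_w$. So the function $\Psi\mapsto\sum_{\alpha\in\Psi}\langle w\alpha,\lambda\rangle$ attains its maximum only at $\Psi=\Phi_w$. Its value depends only on the weight of $e_\Psi$. Hence no other monomial has the weight of $h_w$.
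\end{proof}

\subsection{The moment map}

Dualizing the surjections $\fg\to T_xX$ embeds $T^*X$ as a subbundle of $X\times\fg^*$. The second projection is the \textit{moment map}
\begin{align*}
\mu\colon T^*X\to\fg^*.
\end{align*}
It is proper and $G$-equivariant, and it is linear and injective on each cotangent space. Its image $\cN$ is a closed $G$-stable cone. By \eqref{Eq: tangent to cell}, for a Borel subgroup $B'$ and $\xi\in T_x^*X$ we have
\begin{align}\label{Eq: conormal to cell}
\xi\ \text{is conormal to}\ B'x\quad\Longleftrightarrow\quad\mu(\xi)\in(\fb')^\perp.
\end{align}

Write $\fg^*=\fg^*_{<0}\oplus\fg^*_0\oplus\fg^*_{>0}$ according to the sign of the weights of $\lambda$. Then $T$ acts trivially on $\fg^*_0$, and
\begin{align*}
\fb^\perp=\fg^*_{>0},\qquad(\fb^-)^\perp=\fg^*_{<0}.
\end{align*}

\begin{lemma}\label{Lemma: nilpotent}
We have $\cN\cap\fg^*_{\geq 0}\subset\fb^\perp$.
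\end{lemma}

\begin{proof}
Take $z\in\cN\cap\fg^*_{\geq 0}$, and let $z_0$ be its component in $\fg^*_0$. Since $z_0=\lim_{t\to 0}\lambda(t)z$, it lies in $\cN$. So $\mu^{-1}(z_0)$ is non-empty, projective and $T$-stable. By Borel's fixed point theorem it contains a $T$-invariant covector $\xi$ at a $T$-fixed point $x$. The weights of $T_x^*X$ are roots. Therefore $\xi=0$ and $z_0=0$.
\end{proof}

\section{Generic transversality}
\label{Sec: generic}

\subsection{The conormal module}

Let $Y\subset X$ be a closed subvariety of codimension $c$, and put
\begin{align*}
\widetilde Y=\{a\in G\ |\ a\cdot o\in Y^{\sm}\}.
\end{align*}
This is a principal $P$-bundle over $Y^{\sm}$, so it is irreducible. For $a\in\widetilde Y$ let $N_Y(a)\subset\fm$ be the conormal space of $a^{-1}Y$ at $o$.

\begin{defi}
The \textit{conormal module} $M(Y)\subset\Lambda^c\fm$ is the linear span of the lines $\Lambda^cN_Y(a)$ for $a\in\widetilde Y$.
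\end{defi}

We have $N_Y(aq)=q^{-1}N_Y(a)$ for $q\in P$. Hence $M(Y)$ is a $P$-submodule. As $N_Y(a)$ depends algebraically on $a$, the span does not change if $a$ is restricted to a dense open subset of $\widetilde Y$. For $Y=X_w$ we can take the subset $(w^{-1}Bw)P$, and we find
\begin{align}\label{Eq: module of Schubert}
M(X_w)=\operatorname{span}(P\cdot h_w).
\end{align}

The next lemma extends the tangent space criterion of \cite{Be,BK,Pu} from Schubert varieties to all subvarieties.

\begin{lemma}\label{Lemma: criterion}
For closed subvarieties $Y_1,\dots,Y_m\subset X$ the following are equivalent.

\smallskip

(i) The product $M(Y_1)\wedge\dots\wedge M(Y_m)$ is non-zero in $\Lambda^\bullet\fm$.

\smallskip

(ii) The product $[Y_1]\cdots[Y_m]$ is non-zero, and general translates of the $Y_i$ meet generically transversally.
\end{lemma}

\begin{proof}
Put $e=\dim X-\sum\codim Y_i$, and consider the family of intersections
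\begin{align}\label{Eq: family}
I=\{(x,g_1,\dots,g_m)\in X\times G^m\ |\ x\in g_iY_i^{\sm}\ \text{for all}\ i\},\qquad\pi\colon I\to G^m.
\end{align}
The scheme $I$ is the preimage of $\prod Y_i^{\sm}$ under the smooth morphism $X\times G^m\to X^m$ with components $g_i^{-1}x$. So it is smooth of dimension $m\dim G+e$. It is irreducible, because the map
\begin{align*}
G\times\textstyle\prod\widetilde Y_i\to I,\qquad(a,a_1,\dots,a_m)\mapsto(a\cdot o,\ aa_1^{-1},\dots,aa_m^{-1})
\end{align*}
is surjective.

Let $I^\circ\subset I$ be the open subset where the $g_iY_i$ are transverse at $x$. Translating by $a^{-1}$, we see that $(a,a_1,\dots,a_m)$ maps to $I^\circ$ exactly when the spaces $N_{Y_i}(a_i)$ are linearly independent. By multilinearity of the exterior product, (i) is therefore equivalent to $I^\circ\neq\emptyset$.

If (ii) holds, then a general intersection is non-empty by Corollary~\ref{Cor: Kleiman}(ii), and it contains a point of transversality. So $I^\circ\neq\emptyset$.

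Conversely, assume $I^\circ\neq\emptyset$. At a point of $I^\circ$ the fiber of $\pi$ has dimension $e=\dim I-\dim G^m$. Hence $\pi$ is dominant, and $[Y_1]\cdots[Y_m]\neq 0$. Since $I$ is irreducible, we have $\dim(I\setminus I^\circ)<\dim I$. So a general fiber of $I\setminus I^\circ\to G^m$ is empty or has dimension less than $e$. By Corollary~\ref{Cor: Kleiman}(i), the points of transversality are dense in a general intersection $\bigcap g_iY_i$.
\end{proof}

\subsection{Extremal vectors}

We now translate Kleiman's obstruction into a property of the conormal module.

\begin{defi}
Let $Y\subset X$ be a closed subvariety. We denote by $\Sep(Y)$ the set of $w\in W$ such that $\codim X_w=\codim Y$, the coefficient $a_w(Y)$ is non-zero, and $Y$ meets a general translate of $X_{w_0w}$ transversally. We call $Y$ \textit{weakly admissible} if it meets a general translate of every Schubert variety of dimension $\codim Y$ transversally.
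\end{defi}

The intersections in this definition are finite, so transversality and generic transversality agree for them. By Corollary~\ref{Cor: Kleiman}(ii), $Y$ is weakly admissible if and only if $\Sep(Y)$ contains every $w$ that occurs in \eqref{Eq: expansion} with a non-zero coefficient.

\begin{prop}\label{Prop: extremal}
Let $Y\subset X$ be a closed subvariety and let $\codim X_w=\codim Y$. Then
\begin{align*}
w\in\Sep(Y)\quad\Longleftrightarrow\quad M(X_w)\subset M(Y).
\end{align*}
\end{prop}

\begin{proof}
By Lemma~\ref{Lemma: criterion}, we have $w\in\Sep(Y)$ if and only if
\begin{align}\label{Eq: pairing}
M(Y)\wedge M(X_{w_0w})\neq 0.
\end{align}
If $M(X_w)\subset M(Y)$, then \eqref{Eq: pairing} holds, since $h_w\wedge h_{w_0w}\neq 0$ by \eqref{Eq: complement}.

Conversely, assume \eqref{Eq: pairing}. By \eqref{Eq: module of Schubert} there are $v\in M(Y)$ and $q\in P$ with $v\wedge qh_{w_0w}\neq 0$. The vector $v'=q^{-1}v$ lies in $M(Y)$ and satisfies $v'\wedge h_{w_0w}\neq 0$. By \eqref{Eq: complement}, the only monomial of degree $\codim Y$ that has non-zero product with $h_{w_0w}$ is $h_w$. So $h_w$ occurs in $v'$ with a coefficient $\gamma\neq 0$.

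By Lemma~\ref{Lemma: multiplicity one}, the vector $\gamma h_w$ is one of the weight components of $v'$. The subspace $M(Y)$ is $T$-stable, so it contains the weight components of each of its elements. Hence $h_w\in M(Y)$. As $M(Y)$ is $P$-stable, \eqref{Eq: module of Schubert} gives $M(X_w)\subset M(Y)$.
\end{proof}

\subsection{Transversality of weakly admissible subvarieties}

\begin{thm}\label{Thm: generic}
Assume that $X$ satisfies $(\mathrm{S}_m)$, and let $Y_1,\dots,Y_m\subset X$ be closed subvarieties. If there are elements $w_i\in\Sep(Y_i)$ with $\sigma_{w_1}\cdots\sigma_{w_m}\neq 0$, then general translates of the $Y_i$ meet generically transversally.
\end{thm}

\begin{proof}
By $(\mathrm{S}_m)$ and Lemma~\ref{Lemma: criterion}, the product $M(X_{w_1})\wedge\dots\wedge M(X_{w_m})$ is non-zero. By Proposition~\ref{Prop: extremal} it is contained in $M(Y_1)\wedge\dots\wedge M(Y_m)$. A second application of Lemma~\ref{Lemma: criterion} finishes the proof.
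\end{proof}

\begin{cor}\label{Cor: generic}
If $X$ satisfies $(\mathrm{S}_m)$, then general translates of any $m$ weakly admissible subvarieties meet generically transversally. This applies to every $G/P$ with $m=2$, and to Grassmannians with any $m$.
\end{cor}

\begin{proof}
If $[Y_1]\cdots[Y_m]=0$, a general intersection is empty. Otherwise expand the product using \eqref{Eq: expansion}. Some term is non-zero, so there are $w_i$ with $a_{w_i}(Y_i)\neq 0$ and $\sigma_{w_1}\cdots\sigma_{w_m}\neq 0$. Weak admissibility gives $w_i\in\Sep(Y_i)$, and Theorem~\ref{Thm: generic} applies. The last sentence follows from Lemma~\ref{Lemma: two cells} and Theorem~\ref{Thm: Vakil}.
\end{proof}

This proves Theorem~A. Schubert varieties are weakly admissible by Lemma~\ref{Lemma: two cells}. So the weakly admissible subvarieties form the largest class of closed subvarieties that contains the Schubert varieties and in which general translates of any two members meet generically transversally.

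\begin{rmk}
The assumption $(\mathrm{S}_m)$ is a special case of the conclusion of Corollary~\ref{Cor: generic}, and for $m\geq 3$ it is not automatic. Take $p=2$ and the quadric $x_0^2+x_1x_2+x_3x_4=0$. Its Schubert divisors are the tangent hyperplane sections, and these are cut out by linear forms in $x_1,\dots,x_4$. Three general ones meet in a double point.
\end{rmk}

\subsection{A numerical criterion}

In this paragraph we assume $p>0$.

\begin{lemma}\label{Lemma: prime to p}
If $a_w(Y)$ is prime to $p$, then $w\in\Sep(Y)$.
\end{lemma}

\begin{proof}
Consider the family \eqref{Eq: family} for the pair $Y$, $X_{w_0w}$. The map $\pi\colon I\to G^2$ is a dominant, generically finite morphism of smooth varieties. Its degree is the length of a general fiber. By Corollary~\ref{Cor: Kleiman}(i), general translates of the two subvarieties meet only at points where both are smooth. At such a point the intersection multiplicity is the length of the scheme-theoretic intersection \cite[Proposition 8.2]{Fu}. Hence $\deg\pi=a_w(Y)$.

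This degree is prime to $p$, so $\pi$ is separable and its general fiber is reduced. For smooth subvarieties of complementary dimension, a reduced isolated point of intersection is a point of transversality.
\end{proof}

\begin{cor}\label{Cor: numerical}
(i) Let $Y_1,Y_2\subset X$ be closed subvarieties. Assume that there are $u,v\in W$ such that $\sigma_u\sigma_v\neq 0$ and $a_u(Y_1)\,a_v(Y_2)$ is prime to $p$. Then general translates of $Y_1$ and $Y_2$ meet generically transversally.

\smallskip

(ii) If all non-zero coefficients $a_w(Y)$ are prime to $p$, then $Y$ is weakly admissible. This is the case if the degree of $Y$ with respect to some ample line bundle is less than $p$.
\end{cor}

\begin{proof}
Part (i) follows from Lemmas~\ref{Lemma: two cells} and \ref{Lemma: prime to p} and Theorem~\ref{Thm: generic}. Part (ii) follows from Lemma~\ref{Lemma: prime to p} and the formula $\deg Y=\sum a_w(Y)\deg X_w$, in which $a_w(Y)\geq 0$ and $\deg X_w\geq 1$.
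\end{proof}

\begin{example}
Two surfaces in $\Gr(2,4)$ of bidegrees $(a,b)$ and $(a',b')$ have intersection number $aa'+bb'$. If $aa'$ or $bb'$ is prime to $p$, then their general translates meet in $aa'+bb'$ distinct points, even when $p$ divides this number.
\end{example}

\section{Transversality at all points}
\label{Sec: everywhere}

The conormal module only sees a dense open subset of $Y$. To control all points we work with conic subsets of the cotangent bundle, as is customary in characteristic zero (see e.g.\ \cite{Sc}).

\subsection{Admissible cones}

Let $C\subset T^*X$ be a closed subset that is stable under scaling of the fibers. We call it a \textit{closed conic subset}. Since $\mu$ is proper, $\mu(C)$ is a closed cone in $\cN$.

\begin{defi}
A closed conic subset $C$ is \textit{admissible} if $\mu(C)\cap(\fb')^\perp\subset\{0\}$ for some Borel subgroup $B'$. Closed conic subsets $C_1,\dots,C_m$ are \textit{independent} if, for every $x\in X$ and all $\xi_i\in C_i\cap T_x^*X$, the equality $\sum\xi_i=0$ implies that all $\xi_i$ vanish.
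\end{defi}

The first condition says that two closed subsets of $\bP(\fg^*)$ are disjoint. So if it holds for one Borel subgroup, it holds for a general one.

For a closed subvariety $Y$, let $C_Y\subset T^*X$ be the closure of the conormal bundle of $Y^{\sm}$. If $Y$ is smooth, then $C_Y$ is the conormal bundle itself. In this case \eqref{Eq: conormal to cell} shows that $C_Y$ is admissible if and only if $Y$ meets a general translate of every Schubert cell transversally. Smooth closed subvarieties $Y_i$ meet transversally if and only if the $C_{Y_i}$ are independent.

\subsection{Degeneration}

For a closed cone $Z\subset\fg^*$, let $\cZ\subset\bA^1\times\fg^*$ be the closure of
\begin{align*}
\{(t,\lambda(t)z)\ |\ t\neq 0,\ z\in Z\}.
\end{align*}
It is stable under scaling of $\fg^*$, and its fiber over $t\neq 0$ is $\cZ_t=\lambda(t)Z$. The next lemma is a weighted form of the usual degeneration of a projective variety along a finite linear projection.

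\begin{lemma}\label{Lemma: degeneration}
If $Z\subset\cN$ and $Z\cap\fb^\perp\subset\{0\}$, then $\cZ_0\subset(\fb^-)^\perp$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lemma: nilpotent} the cone $Z$ meets $\fg^*_{\geq 0}$ at most in the origin. Hence the linear projection $Z\to\fg^*_{<0}$ with kernel $\fg^*_{\geq 0}$ is a finite morphism.

Choose a basis of $\fg^*$ consisting of weight vectors for $\lambda$. Let $x_1,\dots,x_s$ be the coordinates along the basis vectors of negative weights $-c_1,\dots,-c_s$. Let $y$ be the coordinate along a basis vector of weight $b\geq 0$. By finiteness, $y$ satisfies on $Z$ an equation
\begin{align*}
y^r+\sum_{j=1}^r f_j(x_1,\dots,x_s)\,y^{r-j}=0.
\end{align*}
Since $Z$ is a cone, we may take $f_j$ homogeneous of degree $j$. Evaluate this equation at $\lambda(t)^{-1}z$ for $z\in\cZ_t$, and multiply by $t^{br}$. We get
\begin{align*}
y^r+\sum_{j=1}^r t^{bj}f_j(t^{c_1}x_1,\dots,t^{c_s}x_s)\,y^{r-j}=0.
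\end{align*}
This polynomial equation holds on $\cZ_t$ for $t\neq 0$, and therefore on all of $\cZ$. Each term of the sum is divisible by $t$, because $c_i\geq 1$, $j\geq 1$ and $b\geq 0$. So $y$ vanishes on $\cZ_0$. It follows that $\cZ_0\subset\fg^*_{<0}=(\fb^-)^\perp$.
\end{proof}

\subsection{Independence of admissible cones}

\begin{thm}\label{Thm: everywhere}
Assume that $X$ satisfies $(\mathrm{T}_m)$, which is always the case for $m=2$. If $C_1,\dots,C_m$ are admissible, then $g_1C_1,\dots,g_mC_m$ are independent for general $(g_1,\dots,g_m)\in G^m$.
\end{thm}

\begin{proof}
Consider the projective variety
\begin{align*}
R=\Big\{[\xi_1:\dots:\xi_m]\in\bP\big((T^*X)^{\oplus m}\big)\ \Big|\ \sum\xi_i=0\Big\}.
\end{align*}
The conditions $\xi_i\in g_iC_i$ define a closed subset of $G^m\times R$. Its image in $G^m$ is closed, and it is the set of tuples for which the $g_iC_i$ are not independent. So it is enough to find one independent tuple of translates.

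By $(\mathrm{T}_m)$ there are Borel subgroups $B_1,\dots,B_m$ such that the orbits $B_1x,\dots,B_mx$ are transverse at $x$ for every $x\in X$. By \eqref{Eq: conormal to cell} this means that
\begin{align}\label{Eq: limit independent}
\text{no point of $R$ satisfies}\quad\mu(\xi_i)\in\fb_i^\perp\quad\text{for all}\ i.
\end{align}
Write $B_i=u_iB^-u_i^{-1}$ with $u_i\in G$.

After replacing each $C_i$ by a translate, we may assume that $Z_i=\mu(C_i)$ satisfies $Z_i\cap\fb^\perp\subset\{0\}$. Let $\cZ_i$ be the corresponding families, and consider the closed subset
\begin{align*}
\Sigma=\big\{(t,[\xi_1:\dots:\xi_m])\in\bA^1\times R\ \big|\ \big(t,u_i^{-1}\mu(\xi_i)\big)\in\cZ_i\ \text{for all}\ i\big\}.
\end{align*}
By Lemma~\ref{Lemma: degeneration}, a point of $\Sigma$ over $t=0$ would satisfy $\mu(\xi_i)\in u_i(\fb^-)^\perp=\fb_i^\perp$ for all $i$. This is excluded by \eqref{Eq: limit independent}. Thus the image of $\Sigma$ in $\bA^1$ is closed and does not contain $0$, so it is finite.

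Choose $t\neq 0$ outside this image, and put $g_i=u_i\lambda(t)$. If $\xi_i\in g_iC_i$, then $u_i^{-1}\mu(\xi_i)\in\lambda(t)Z_i$. As $\Sigma$ has no point over $t$, the $g_iC_i$ are independent.
\end{proof}

\begin{cor}\label{Cor: everywhere}
Let $Y_1,Y_2\subset X$ be smooth closed subvarieties, each meeting a general translate of every Schubert cell transversally. Then general translates of $Y_1$ and $Y_2$ meet transversally. In particular, their scheme-theoretic intersection is smooth.
\end{cor}

\begin{proof}
Apply Theorem~\ref{Thm: everywhere} to $C_{Y_1}$ and $C_{Y_2}$.
\end{proof}

\begin{rmk}
Let $f\colon Y\to X$ be a proper morphism from a smooth variety. The covectors $\xi\in T^*_{f(y)}X$, $y\in Y$, that vanish on the image of $df_y$ form a closed conic subset $C_f$. If $C_{f_1}$ and $C_{f_2}$ are admissible, Theorem~\ref{Thm: everywhere} shows that $g_1Y_1\times_Xg_2Y_2$ is smooth for general $g_1$ and $g_2$.
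\end{rmk}

\subsection{Nilpotent orbits}

In this paragraph we assume that $\cN$ consists of finitely many $G$-orbits. For $G=\GL_n$ this holds in every characteristic: the trace form identifies $\fg^*$ with the space of matrices, and $\cN$ with a union of nilpotent conjugacy classes. Scalar multiplication permutes the orbits and $\bG_m$ is connected, so each orbit is stable under non-zero scalars.

We need the following inequality of Steinberg \cite{St}. We recall his argument, which works for $\fg^*$ in any characteristic.

\begin{lemma}\label{Lemma: Steinberg}
For an orbit $O\subset\cN$ and a Borel subgroup $B'$ we have $\dim\big(O\cap(\fb')^\perp\big)\leq\frac12\dim O$.
\end{lemma}

\begin{proof}
Let $\cB$ be the variety of Borel subgroups, and let $\nu=\dim\cB$. The pairs $(B_1,B_2)$ in relative position $w$ form a variety of dimension $\nu+\ell(w)$. For such a pair $\fb_1^\perp\cap\fb_2^\perp$ has dimension $\nu-\ell(w)$. So the set of triples $(z,B_1,B_2)$ with $z\in\fb_1^\perp\cap\fb_2^\perp$ has dimension $2\nu$.

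For $z\in O$ let $\delta$ be the dimension of $\{B_1\in\cB\ |\ z\in\fb_1^\perp\}$. The triples with $z\in O$ give $\dim O+2\delta\leq 2\nu$. Counting the pairs $(z,B_1)$ with $z\in O\cap\fb_1^\perp$ in two ways gives
\begin{align*}
\dim O+\delta=\nu+\dim\big(O\cap(\fb')^\perp\big).
\end{align*}
The claim follows from these two relations.
\end{proof}

\begin{thm}\label{Thm: orbits}
A closed conic subset $C\subset T^*X$ is admissible if and only if
\begin{align}\label{Eq: half dimension}
\dim\big(\mu(C)\cap O\big)\leq\tfrac12\dim O
\end{align}
for every orbit $O\subset\cN$.
\end{thm}

\begin{proof}
Assume first that $C$ is admissible. After a translation we have $\mu(C)\cap\fb^\perp\subset\{0\}$. Let $Z$ be an irreducible component of the closure of $\mu(C)\cap O$. It is a closed cone contained in $\mu(C)$. The family $\cZ$ is irreducible of dimension $\dim Z+1$ and contains $\bA^1\times\{0\}$. So $\cZ_0$ is non-empty, and it has dimension $\dim Z$ by Krull's principal ideal theorem.

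Since $\overline O$ is $G$-stable, Lemma~\ref{Lemma: degeneration} gives $\cZ_0\subset\overline O\cap(\fb^-)^\perp$. Applying Lemma~\ref{Lemma: Steinberg} to the finitely many orbits in $\overline O$, we obtain $\dim Z\leq\frac12\dim O$.

Now assume \eqref{Eq: half dimension}, and let $O$ be a non-zero orbit. Its image in $\bP(\fg^*)$ is a $G$-orbit of dimension $\dim O-1$. The images of $\mu(C)\cap O$ and of $\fb^\perp\cap O$ both have dimension at most $\frac12\dim O-1$. By Theorem~\ref{Thm: Kleiman}, the first is disjoint from a general translate of the second. There are finitely many orbits, so $\mu(C)\cap g\fb^\perp\subset\{0\}$ for general $g\in G$.
\end{proof}

Corollary~\ref{Cor: everywhere} and Theorem~\ref{Thm: orbits} together prove Theorem~B.

\begin{example}\label{Ex: Grassmannian}
For $X=\Gr(d,n)$ the orbits in $\cN$ consist of the square-zero matrices of rank $r\leq\min(d,n-d)$, and they have dimension $2r(n-r)$. So $C$ is admissible if and only if, for each $r$, the matrices of rank $r$ in $\mu(C)$ form a set of dimension at most $r(n-r)$. For $d=1$ this holds for every $C_Y$, since $\dim C_Y=n-1$. We recover Kleiman's result that the transversality theorem holds on projective space in all characteristics.
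\end{example}

\section{Schubert divisors on Grassmannians}
\label{Sec: divisors}

Let $X=\Gr(d,V)$. The Schubert divisors are the subvarieties
\begin{align*}
D_L=\{S\in X\ |\ S\cap L\neq 0\},
\end{align*}
where $L\subset V$ is a subspace of codimension $d$. The two propositions below prove Theorem~C.

\subsection{A generic Bertini theorem}

\begin{prop}
Every closed subvariety $Y\subset X$ meets a general Schubert divisor generically transversally.
\end{prop}

\begin{proof}
If $Y$ is a point, a general intersection is empty. So assume $\dim Y\geq 1$. Let $S$ be the subspace corresponding to $o$. The representation $\fm=\Hom(V/S,S)$ of the Levi subgroup $\GL(S)\times\GL(V/S)$ is irreducible. Hence the non-zero submodule $M(D_L)\subset\fm$ is all of $\fm$. The module $M(Y)$ contains a non-zero decomposable vector of degree $\codim Y<\dim\fm$. Therefore $M(Y)\wedge M(D_L)\neq 0$, and Lemma~\ref{Lemma: criterion} applies.
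\end{proof}

\subsection{A surface with singular Schubert sections}

Let $p>0$ and $V=k^3\oplus k^3$. For $y\in k^3$ let $y^{(p)}$ be the vector of $p$-th powers of its coordinates. Consider the morphism
\begin{align*}
\varphi\colon\bP^2\to\Gr(2,V),\qquad[y]\mapsto\big\langle(y,0),\,(0,y^{(p)})\big\rangle.
\end{align*}
In Pl\"ucker coordinates it is the graph of the Frobenius morphism followed by the Segre embedding of $\bP^2\times\bP^2$. So it is a closed embedding, and its image $Y$ is a smooth surface.

\begin{prop}
For general $L$ the curve $Y\cap D_L$ has a singular point at which $D_L$ is smooth.
\end{prop}

\begin{proof}
Write $L=\ker\alpha\cap\ker\beta$, where $\alpha=(\alpha_1,\alpha_2)$ and $\beta=(\beta_1,\beta_2)$ are general linear forms on $k^3\oplus k^3$. There are linear forms $a,b$ on $k^3$ with $\alpha_2(y^{(p)})=a(y)^p$ and $\beta_2(y^{(p)})=b(y)^p$. The divisor $D_L$ is defined by the vanishing of $\alpha\wedge\beta$ on $S$. Hence $\varphi^{-1}(D_L)$ is the plane curve
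\begin{align*}
\alpha_1(y)\,b(y)^p-\beta_1(y)\,a(y)^p=0.
\end{align*}
It has multiplicity at least $p$ at the common zero $[y_0]$ of $a$ and $b$, so it is singular there.

Put $s_1=(y_0,0)$ and $s_2=(0,y_0^{(p)})$, so that $s_2\in L$. For general $\alpha$ we have $\alpha(s_1)\neq 0$. As $\alpha$ and $\beta$ are linearly independent, there is $v\in V$ with $(\alpha\wedge\beta)(s_1,v)\neq 0$. Along the curve $\langle s_1,s_2+\varepsilon v\rangle$ the equation of $D_L$ equals $\varepsilon\,(\alpha\wedge\beta)(s_1,v)$. It vanishes to first order only, so $D_L$ is smooth at $\varphi([y_0])$.
\end{proof}

\begin{rmk}
This surface violates the hypotheses of both Theorem~A and Theorem~B. It meets the Schubert variety $\{S\subset\ker\alpha\}$ in the non-reduced point $\alpha_1=a^p=0$, so it is not weakly admissible. Further, its conormal space at $S=\varphi([y])$ contains the four-dimensional space of maps from $V/S$ to the line spanned by $(0,y^{(p)})$. As $[y]$ varies, we get a six-dimensional family of rank one matrices in $\mu(C_Y)$. The bound of Example~\ref{Ex: Grassmannian} is five.
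\end{rmk}

\end{document}
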